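\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\arccosh}{arccosh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Effective multipliers and Weil's quadratic form]{Effective multipliers for the Gamma factor of $\zeta$. Application to the ground state of Weil's quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a multiplier of Beurling--Malliavin type for the Gamma factor of the zeta function, with explicit bounds from above and below. We use it to study Weil's quadratic form on $[\lambda^{-1},\lambda]$. Connes, Consani and Moscovici predicted that its lowest eigenvalue is simple and close to $\lambda^9e^{-4\pi\lambda^2}$, and that the ground state is even, with Fourier transform tending to Riemann's $\Xi$. These predictions imply the Riemann hypothesis (RH), and we show that they also force the zeros to be simple. Conversely, under RH and any polynomial lower bound for $|\zeta'(\rho)|$, we prove the rate $4\pi\lambda^2$ and, for large $\lambda$, the predictions on the ground state. Under the Gonek--Hejhal bound we also obtain the factor $\lambda^9$, up to logarithms. RH alone turns out to be equivalent to the lower bound $\exp(-\lambda^{8/3+o(1)})$.
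\end{abstract}
\maketitle

\section{Introduction}
\subsection{Presentation of the problem}
This article carries a method for building explicit multipliers from control theory to the Riemann zeta function. By Weil's criterion, RH says that a certain quadratic form is positive on every bounded interval. We ask how positive it is, and which function comes closest to annihilating it. Under RH, the first question asks for the best constant in an observability inequality whose frequencies are the ordinates of the zeros. Constants of this kind can be estimated by pairing a canonical product with a multiplier.

We begin with some notation. We write $z=x+iy$ and $s=\frac12-iz$, and we set
\[
G(z)=\tfrac12s(s-1)\pi^{-s/2}\Gamma(s/2),\qquad \Xi(z)=G(z)\zeta(s).
\]
The function $\Xi$ is even, entire and real on $\R$, and $\Xi(0)>0$. In each horizontal strip, $\Xi$ and its derivatives are $O(e^{-|x|/2})$. We denote its zeros by $\gamma$ and put $\rho=\frac12+i\gamma$. Sums over $\gamma$ count multiplicity unless we say otherwise. Throughout, $\lambda$ is a large parameter and
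\begin{equation}\label{aT}
a=\log\lambda,\qquad T=4\pi\lambda^2 .
\end{equation}
The positive constants $c,C$, and those implied by $\asymp$, never depend on $\lambda$.

Our model is Lissy's effective version \cite{Li} of the Beurling--Malliavin theorem, which builds on \cite{MNH,JZ}. It has two steps.
\begin{enumerate}
\item If the phase conjugate to the logarithm of a weight becomes monotone once the allowed exponential type is taken into account, the weight is called \emph{well-prepared}. Rounding that phase then produces the zeros of a multiplier.
\item A weight that is not well-prepared is replaced by a harmonic extension that is. The distance between the two logarithms is the exponent in the final cost.
\end{enumerate}

We need an entire function $M$ for which $M/G$ decays like $e^{-ay}$ in the upper half-plane. The relevant phase has derivative close to $\frac12\log(|x|/2\pi)-a$, which is negative for $|x|<2\pi\lambda^2$. Our weight is therefore not well-prepared. Its logarithmic integral also diverges, so the theorem of \cite{Li} does not apply, but the two steps can be adapted. We will extend the logarithm of the weight harmonically across the interval $(-T,T)$. This amounts to subtracting the Poisson extension $W(z)$, $y\geq0$, of
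\begin{equation}\label{W}
W(x)=\begin{cases}\frac12\left(\sqrt{T^2-x^2}-|x|\arccos\frac{|x|}T\right),&|x|\leq T,\\ 0,&|x|>T.\end{cases}
\end{equation}
Our first result is the following.

\begin{thm}\label{th:mult}
For large $\lambda$ there are points $T<x_1<x_2<\cdots$ such that $M(z)=\prod_k(1-z^2/x_k^2)$ is entire and
\begin{align}
|M(z)|&\leq C|z|^{-7/4}|G(z)|\,e^{T/2-W(z)-ay}&&(y\geq0,\ |z|\geq1),\label{Mup}\\
|M(z)|&\geq cT^{-3}|z|^{-7/4}|G(z)|\,e^{T/2-W(z)-ay}&&(y\geq1),\label{Mlow}\\
|M(z)|&\asymp1&&(|z|\leq\sqrt T).\label{M0}
\end{align}
The constants are absolute. For each fixed $p$, we have $x_p\leq2T$ when $\lambda$ is large.
\end{thm}

\begin{rem}
\begin{enumerate}
\item The price of preparing the weight is $W(0)=2\pi\lambda^2$. It gives the factor $e^{-4\pi\lambda^2}$ in Section \ref{s:weil}.
\item Harmonic extension across gaps is the mechanism of Koosis's least superharmonic majorant \cite{Ko}. The function $M$ is a relative of P\'olya's Bessel function $K_{iz/2}(T/2)$ \cite{Po}.
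\end{enumerate}
\end{rem}

Our main result is Theorem \ref{th:main}, which is completed by Theorems \ref{th:conv} and \ref{th:RH}. We state them in Section \ref{s:weil}, after the necessary background.

\subsection{The explicit formula and classical estimates}
Let $h$ be the Fourier transform of a smooth function supported in $[-\log N,\log N]$. The explicit formula \cite{We,Bo} reads
\begin{equation}\label{EF}
\sum_\gamma h(\gamma)=h(\tfrac i2)+h(-\tfrac i2)+\frac1{2\pi}\int_\R h(x)\Big(\vartheta(x)-2\sum_{n\leq N}\frac{\Lambda(n)}{\sqrt n}\cos(x\log n)\Big)dx,
\end{equation}
where $\vartheta(x)=\Re\frac{\Gamma'}{\Gamma}(\frac14+\frac{ix}2)-\log\pi=\log(2+|x|)+O(1)$.

We also use three facts from \cite{Ti}.
\begin{enumerate}
\item[(Z1)] The number of zeros with ordinate in $(0,X]$ is $\frac X{2\pi}\log\frac X{2\pi e}+O(\log X)$.
\item[(Z2)] For $r=0,1$, we have $\int_0^X|\zeta^{(r)}(\frac12+it)|^2dt=O(X\log^{2r+1}X)$.
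\item[(Z3)] Under RH, there are arbitrarily large $X$ such that $|\zeta(\sigma+iX)|\geq X^{-1/2}$ for all $\sigma\geq\frac12$ (see \cite[\S14.16]{Ti}).
\end{enumerate}

\section{An effective multiplier theorem}
\subsection{Estimates for well-prepared weights}
We place the zeros at centres of mass, a familiar device in the approximation of subharmonic functions \cite{Yu}. The upper bound then loses only a constant.

\begin{prop}\label{p:atom}
Let $T\geq1$. Let $\nu\in C^1([T,\infty))$ be smooth on $(T,\infty)$, with $\nu(T)=\nu'(T)=0$ and with $\nu'$ increasing and concave. Assume that $\nu(3T/2)\geq1$ and $\int_T^\infty t^{-2}d\nu(t)<\infty$. Put
\[
I_k=\nu^{-1}([k-1,k]),\quad x_k=\int_{I_k}t\,d\nu(t),\quad V(z)=\int_T^\infty\log\Big|1-\frac{z^2}{t^2}\Big|\,d\nu(t).
\]
Then $M(z)=\prod_{k\geq1}(1-z^2/x_k^2)$ satisfies, with absolute constants,
\[
|M|\leq Ce^V\ \text{on }\C,\qquad |M|\geq cT^{-3}e^V\ \text{for }|y|\geq1,\qquad |M|\geq ce^V\ \text{for }|z|\leq T/2 .
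\]
\end{prop}

\begin{proof}
Let $\ell_k$ be the length of $I_k$, and let $d_k$ be the distance from $z$ to $I_k$. The $\ell_k$ decrease, and $\ell_1\leq T/2$. We have
\begin{gather*}
\log|M(z)|-V(z)=\sum_k\big(E_k(z)+E_k(-z)-2E_k(0)\big),\\
E_k(z)=\log|z-x_k|-\int_{I_k}\log|z-t|\,d\nu(t).
\end{gather*}
In the Taylor expansion of $\log|z-t|$ at $t=x_k$, the linear term integrates to zero. Hence $|E_k(z)|\leq\ell_k^2/(2d_k^2)$.

Choose $j$ with $x\in I_j$, or $j=0$ if $x<T$. For $k\geq j+2$ we have $d_k\geq(k-j-1)\ell_k$. To treat $k\leq j-2$, observe that $(\nu'^2-2\nu\nu'')'=-2\nu\nu'''\geq0$. Also $0\leq\nu\nu''\leq\nu'^2\to0$ as $t\to T$. So $\nu'^2\geq2\nu\nu''$, which means that $t$ is a convex function of $\sqrt\nu$. Comparing slopes gives
\[
d_k\geq\ell_k\frac{\sqrt{j-1}-\sqrt k}{\sqrt k-\sqrt{k-1}},\qquad\text{so}\qquad \frac{\ell_k^2}{d_k^2}\leq\frac{4j}{k(j-1-k)^2}.
\]
It follows that $\sum_{|k-j|\geq2}|E_k(z)|\leq C$.

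At most three indices remain, and those with $d_k\geq\ell_k$ contribute $O(1)$. This covers all of them when $x\leq T/2$. If $d_k<\ell_k$, then $|z-t|\leq2\ell_k$ on $I_k$. By concavity, $\nu'\leq2/\ell_k$ on $I_k$, whence $\int_{I_k}\log|z-t|\,d\nu\geq\log(\ell_k/4e)$. Therefore
\[
\log(|y|/T)\leq E_k(z)\leq\log(8e).
\]
Such terms occur for at most one of the points $\pm z$, and for neither if $|z|\leq T/2$. The three estimates follow.
\end{proof}

\subsection{Preparing the Gamma factor by harmonic extension}
Let $\Omega=\C\setminus\{x\in\R:|x|\geq T\}$. With principal branches, we define on $\Omega$
\begin{equation}\label{calV}
\mathcal V(z)=\frac12\Big(T-\sqrt{T^2-z^2}-z\arcsin\frac zT\Big),\qquad\text{so that}\qquad \mathcal V'(z)=-\frac12\arcsin\frac zT .
\end{equation}
From now on we take
\[
\nu(t)=\frac1{2\pi}\int_T^t\arccosh\frac uT\,du .
\]
For large $T$, this function satisfies the assumptions of Proposition \ref{p:atom}.

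\begin{prop}\label{p:prep}
We have $V=\Re\mathcal V$ on $\Omega$. Moreover, for $y\geq0$ and $|z|\geq1$,
\begin{equation}\label{key}
|G(z)|\,e^{-V(z)}\asymp|z|^{7/4}e^{ay+W(z)-T/2}.
\end{equation}
\end{prop}

\begin{proof}
Both $\mathcal V$ and $\int\log(1-z^2/t^2)\,d\nu(t)$ vanish to second order at $0$. After an integration by parts, the second derivative of the integral is
\[
-\int_T^\infty\frac{2t\,\nu''(t)}{t^2-z^2}\,dt=-\frac1\pi\int_0^\infty\frac{du}{u^2+T^2-z^2}=-\frac1{2\sqrt{T^2-z^2}}=\mathcal V''(z).
\]
This proves the first claim.

Put $w=-iz$. Stirling's formula gives
\[
|G(z)|\asymp|z|^{7/4}e^{U(z)},\qquad U(z)=\Re\Big(\frac w2\log\frac w{2\pi e}\Big).
\]
Since $2a=\log(T/4\pi)$, formula \eqref{calV} yields
\[
U-V+\frac T2-ay=\frac12\Re\Big(\sqrt{T^2+w^2}-w-w\log\frac{w+\sqrt{T^2+w^2}}{2w}\Big).
\]
This function is harmonic for $y>0$, continuous for $y\geq0$, and tends to $0$ at infinity. As $U(x)=-\pi|x|/4$, its boundary values are given by \eqref{W}. So it equals $W$.
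\end{proof}

On $(0,T)$ we have $W'(x)=-\frac12\arccos(x/T)$. Thus $W$ is decreasing and convex there, it is $1$-Lipschitz on $\R$, and $W(x)\leq\frac12(T-|x|)_+$. Together with the Poisson formula, this gives
\begin{equation}\label{West}
\begin{gathered}
0\leq W(z)\leq\frac T2,\qquad W(x)\geq\frac T6\quad\text{for }|x|\leq\frac T2,\\
W(x+i)-\frac T2\leq-\frac12\min(|x|,T)+C\log T .
\end{gathered}
\end{equation}

\subsection{Proof of Theorem \ref{th:mult}}
Propositions \ref{p:atom} and \ref{p:prep} give \eqref{Mup} and \eqref{Mlow}. They give \eqref{M0} because $\mathcal V(z)=O(|z|^2/T)$ for $|z|\leq T/2$. Finally, $\nu(2T)=cT$ exceeds any fixed $p$ when $\lambda$ is large. \qed

\subsection{Additional decay on the real line}
For a fixed integer $p\geq0$, let $M_p(z)=\prod_{k>p}(1-z^2/x_k^2)$. It still satisfies \eqref{M0}. We claim that $|M_p(x)|\leq CT^{4p}|x|^{-2p}e^{V(x)}$ for real $|x|\geq1$.

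For $|x|\geq4T$ this is immediate from $|M|\leq Ce^V$. For $|x|\leq4T$, we use
\[
|M_p(x)|\leq|M_p(x+i)|\leq(2T)^{2p}|M(x+i)|
\]
and the bound $V(x+i)\leq V(x)+C$, which follows from \eqref{calV}. By \eqref{key}, the claim can be written
\begin{equation}\label{Mp}
|M_p(x)|\leq CT^{4p}|x|^{-7/4-2p}|G(x)|\,e^{T/2-W(x)},\qquad x\in\R,\ |x|\geq1 .
\end{equation}

\section{Application to Weil's quadratic form}\label{s:weil}
\subsection{The form on a bounded interval}
In the logarithmic variable, $[\lambda^{-1},\lambda]$ becomes $[-a,a]$. We identify $f\in L^2(-a,a)$ with $F(z)=\int f(t)e^{-izt}dt$, and we put $\|F\|^2=\frac1{2\pi}\int_\R|F|^2=\|f\|_2^2$. Let $\mathcal D_\lambda$ be the space of such $F$ with $\int_\R|F|^2\log(2+|x|)\,dx<\infty$.

Weil's form $Q(F)$ is the right-hand side of \eqref{EF} for $h(z)=F(z)\overline{F(\bar z)}$ and $N=\lambda^2$. On $\mathcal D_\lambda$ it is closed and bounded below, and its spectrum is discrete \cite{CC,CCM}. We denote the eigenvalues by
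\[
\eps_0(\lambda)\leq\eps_1(\lambda)\leq\cdots .
\]
The function $\eps_0$ is nonincreasing. Weil's criterion states that RH holds if and only if $\eps_0(\lambda)\geq0$ for all $\lambda$ \cite{We,Yo,Bo}. Under RH, mollification extends \eqref{EF} to
\begin{equation}\label{Qsum}
Q(F)=\sum_\gamma|F(\gamma)|^2,\qquad F\in\mathcal D_\lambda .
\end{equation}

We have $|F(\pm i/2)|^2\leq\lambda\|F\|^2$ and $\sum_{n\leq\lambda^2}\Lambda(n)n^{-1/2}=O(\lambda)$. So the definition of $Q$ gives, for $X\geq2$,
\begin{equation}\label{tail}
\frac1{2\pi}\int_{|x|>X}|F|^2\leq\frac{Q(F)+C\lambda\|F\|^2}{\log X}.
\end{equation}

\subsection{State of the art}
Connes and Consani \cite{CC} found numerically that the first eigenvalues are extremely small, and they related them to prolate spheroidal functions. Let $1-\Delta_n(\lambda)$, $n\geq0$, be the eigenvalues of time and frequency limiting to $[-\lambda,\lambda]$. By a theorem of Fuchs \cite{Fu}, $\Delta_n(\lambda)\asymp\lambda^{2n+1}e^{-4\pi\lambda^2}$ for fixed $n$. The computations reported in \cite{CCM,Co} indicate that $\eps_0$ follows $\Delta_4$, and these papers base an approach to RH on the ground state. We formulate their predictions as follows. The error term in (C1) and the normalization in (C3) are our choices.
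\begin{enumerate}
\item[(C1)] $\eps_0(\lambda)=\lambda^{9+o(1)}e^{-4\pi\lambda^2}$.
\item[(C2)] For large $\lambda$, the eigenvalue $\eps_0(\lambda)$ is simple and its eigenfunction is even.
\item[(C3)] The eigenfunctions $F_\lambda$, with norm one and suitable phases, converge to $\Xi/\|\Xi\|$ uniformly on closed substrips of $|y|<\frac12$.
\end{enumerate}

Connes and van Suijlekom \cite{CvS} proved that when $\eps_0(\lambda)$ is simple and $F_\lambda$ is even, all zeros of $F_\lambda$ are real. By Hurwitz's theorem, (C2) and (C3) therefore imply RH \cite{CCM}. So does (C1), by Weil's criterion. Short of proving RH, the problem is to decide whether the predictions follow from the classical conjectures on $\zeta$.

Connes and Kastoris \cite{CK} recently proved an upper bound for $\eps_0$ in terms of the prolate deficit, by smoothing the prolate trial vector. Certified bounds for fixed intervals are given in \cite{Zh}, and further numerical evidence in \cite{ACL}. Under RH, Suzuki \cite{Su} proved that the spectra of certain differentiation operators attached to $Q$ converge to the distinct ordinates. We know of no earlier positive lower bound for $\eps_0$ with an explicit rate as $\lambda\to\infty$, and of no derivation of (C2) or (C3) from classical conjectures.

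For $\beta>0$, consider the hypothesis
\begin{equation}\tag{$H_\beta$}
\text{RH holds, the zeros are simple, and}\quad\sum_{0<\gamma\leq X}|\zeta'(\rho)|^{-2}=O(X^\beta).
\end{equation}
It holds for some $\beta$ exactly when RH holds and $|\zeta'(\rho)|\geq c|\gamma|^{-A}$ for some $A$. The weak Mertens conjecture implies $(H_2)$ \cite[\S14.29]{Ti}. The conjecture of Gonek \cite{Go} and Hejhal \cite{He} gives $(H_1)$.

\begin{thm}\label{th:main}
Assume $(H_\beta)$ for some $\beta$.
\begin{enumerate}
\item For each fixed $j\geq0$, we have $\log\eps_j(\lambda)=-4\pi\lambda^2+O(\log\lambda)$. If $\beta<7/2$, then for large $\lambda$
\[
c_j\lambda^{4j+11-2\beta}\leq e^{4\pi\lambda^2}\eps_j(\lambda)\leq C_j\lambda^{4j+9}\log^4\lambda .
\]
In particular, $(H_1)$ implies $c_j\leq\eps_j/\Delta_{2j+4}\leq C_j\log^4\lambda$, and hence (C1).
\item We have $\eps_1/\eps_0\to\infty$, and (C2) and (C3) hold. The convergence in (C3) also takes place in $L^2(\R)$ and locally uniformly in $\C$.
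\end{enumerate}
\end{thm}

The simplicity of the zeros cannot be left out.

\begin{thm}\label{th:conv}
Statement (C1) implies that all zeros of $\zeta$ are simple. So does the conjunction of (C2) and (C3).
\end{thm}

Under RH alone, we can still show that the decay is only doubly exponential in the length of the interval.

\begin{thm}\label{th:RH}
RH holds if and only if, for every $\eta>0$ and all large $\lambda$,
\[
\exp(-\lambda^{8/3+\eta})\leq\eps_0(\lambda)\leq C\lambda^9(\log\lambda)^4e^{-4\pi\lambda^2}.
\]
The upper bound holds unconditionally for large $\lambda$.
\end{thm}

As recalled above, an upper bound of prolate type is already in \cite{CK}. We give a separate proof because we need more general trial functions.

If RH fails, then $\eps_0<0$ for large $\lambda$, and none of the hypotheses of Theorems \ref{th:main} and \ref{th:conv} can hold. All three theorems are then clear. \emph{We therefore assume RH for the rest of this section.}

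\subsection{Trial functions}
\begin{prop}\label{p:trial}
Let $k\in\mathbb Z$. Let $P$ be a rational function which is $O(|z|^k)$ at infinity, and such that $P\Xi$ is entire and vanishes at every $\gamma$. Then there are $F_P\in\mathcal D_\lambda$ which tend to $P\Xi$ locally uniformly as $\lambda\to\infty$ and satisfy
\[
Q(F_P)\leq C_P\,T^{2k+9/2}(\log T)^4e^{-T}.
\]
\end{prop}

\begin{proof}
Let $m=\max(k,0)$. On $\Omega$, we set
\[
\omega(z)=\Big(1-\frac{z^2}{T^2}\Big)\Big(\frac{2T}{T+\sqrt{T^2-z^2}}\Big)^{m+6},\qquad g=P\,\Xi\,e^{-\mathcal V}\omega .
\]
Then $g\to P\Xi$ locally uniformly. Since $|T+\sqrt{T^2-z^2}|\geq|z|$, we have $|\omega(z)|\leq C(T/|z|)^{m+4}$ for $|z|\geq T$. Thanks to the first factor of $\omega$, the same bound holds for $\omega'$ on both sides of the slits. By \eqref{key} and the bound $\zeta(s)=O(|s|)$ away from the pole, $g(z)e^{-a|y|}$ is bounded for fixed $\lambda$.

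Let $g_\pm$ be the boundary values of $g$ on $\R$ from above and below, and let $D=g_+-g_-$. This function is continuous and vanishes on $[-T,T]$. For $|x|>T$ we have $W(x)=0$, while $G'/G$ and $\mathcal V'$ are $O(\log|x|)$. Hence \eqref{key} gives
\[
|D|+|D'|\leq Ce^{-T/2}T^{k+7/4}(T/x)^2\big(|\zeta(s)|\log|x|+|\zeta'(s)|\big).
\]
By (Z2),
\begin{equation}\label{jump}
\int_\R(|D|^2+|D'|^2)\big(1+|x/T|^{1/2}\big)\,dx\leq CT^{2k+9/2}(\log T)^3e^{-T}.
\end{equation}

Let $K(z)=\frac1{2\pi i}\int_\R\frac{D(t)}{t-z}\,dt$. The Hilbert transform commutes with differentiation, and it is bounded on $L^2(dx)$ and on $L^2(|x|^{1/2}dx)$. So the boundary values $K_\pm$ also satisfy \eqref{jump}. In particular, $K$ is continuous up to $\R$ from each side and tends to $0$ uniformly as $\lambda\to\infty$.

Since $K_+-K_-=D$, the function $F_P=g-K$ is entire, and it tends to $P\Xi$ locally uniformly. It has exponential type at most $a$, and it is square integrable on $\R$ with weight $1+|x|^{1/2}$. By the Paley--Wiener theorem, $F_P\in\mathcal D_\lambda$. Finally, $F_P(\gamma)=-K_+(\gamma)$. Using (Z1) and the Sobolev inequality on unit intervals, we get
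\[
Q(F_P)\leq C\int_\R(|K_+|^2+|K_+'|^2)\log(2+|x|)\,dx .
\]
We conclude with $\log(2+|x|)\leq C(1+|x/T|^{1/2})\log T$.
\end{proof}

Take $P=1,z,\dots,z^j$. The limits $P\Xi$ are linearly independent in $L^2(0,1)$, so the min-max principle gives
\begin{equation}\label{upper}
\eps_j(\lambda)\leq C_jT^{2j+9/2}(\log T)^4e^{-T}.
\end{equation}
This proves the upper bounds in Theorems \ref{th:main} and \ref{th:RH}.

\subsection{Proof of Theorem \ref{th:RH}}
We first extract separated zeros. The argument is Montgomery's pair correlation method \cite{Mo}, made uniform in the position of the interval.

\begin{lem}\label{l:sep}
As $H\to\infty$, uniformly in $t_0\in\R$, the interval $[t_0,t_0+H)$ contains at least $(\frac3{8\pi}-o(1))H\log H$ points $\gamma$ whose mutual distances are at least $\delta=(\log H)^{-2}$.
\end{lem}

\begin{proof}
Put $\ell=\log(H+|t_0|)$ and $L=\log H-\log\log H$. Take the first zero in the interval, group with it all zeros of the interval at distance less than $\delta$, and repeat with the remaining zeros. The first elements of the groups are $\delta$-separated. If $m_1,\dots,m_r$ are the sizes of the groups, then $\sum m_i=(1+o(1))H\ell/2\pi$ by (Z1).

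Fix $\eta>0$. Choose a Schwartz function $\chi_0\geq0$ with compactly supported Fourier transform, such that $\chi_0\geq1$ on $[0,1]$ and $\int\chi_0^2\leq1+\eta$. Set
\[
\chi(x)=\chi_0\Big(\frac{x-t_0}H\Big),\quad \tilde\chi(u)=\frac1{2\pi}\int_\R\chi(x)e^{iux}dx,\quad Z(u)=\sum_\gamma\chi(\gamma)e^{iu\gamma}.
\]
We have $\int\chi^2(\vartheta-\ell)^2=O(H)$, uniformly in $t_0$. In \eqref{EF} applied to $\chi(z)e^{iuz}$, the terms at $\pm i/2$ are $O(e^{|u|/2})$. Hence
\[
Z(u)=\ell\tilde\chi(u)-\sum_n\frac{\Lambda(n)}{\sqrt n}\big(\tilde\chi(u-\log n)+\tilde\chi(u+\log n)\big)+e(u),
\]
with $\int_{-L}^L|e|^2=O(H)$. The support of $\tilde\chi$ has length $O(1/H)$, so the translates that meet $[-L,L]$ have disjoint supports. Moreover, $\int|\tilde\chi|^2\leq(1+\eta)H/2\pi$ and
\[
2\sum_{n\leq e^L}\frac{\Lambda(n)^2}n\Big(1-\frac{\log n}L\Big)\sim\frac{L^2}3\leq\frac{\ell^2}3 .
\]
Therefore
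\[
\int_{-L}^L\Big(1-\frac{|u|}L\Big)|Z(u)|^2du\leq(1+\eta+o(1))\frac H{2\pi}\cdot\frac43\ell^2 .
\]
The left-hand side equals
\[
L\sum_{\gamma,\gamma'}\chi(\gamma)\chi(\gamma')\Big(\frac{\sin(L(\gamma-\gamma')/2)}{L(\gamma-\gamma')/2}\Big)^2\geq(1-o(1))L\sum_i m_i^2 .
\]
Since $r\geq(\sum m_i)^2/\sum m_i^2$ and $\eta$ is arbitrary, the lemma follows.
\end{proof}

Now fix $\eta>0$, and take $H=\lambda^{8/3+\eta/2}$, $n=\lceil(a+1)H/\pi\rceil$ and $t=a^2H$. Apply the lemma to each interval $[jH,(j+1)H)$, $j\in\mathbb Z$, discard the last point, and keep $n$ of the others. This gives a $\delta$-separated set $S$ of zeros. We average out its irregularities by moving to the height $t$.

The function $g(v)=-\log\tanh(\pi|v|/4t)$ decreases with $|v|$, and $\int_\R g=\pi t$. So, for $x\in\R\setminus S$,
\[
\sum_{\gamma\in S}g(x-\gamma)\geq2n\sum_{j\geq2}g(jH)\geq\frac{\pi nt}H-Cn\log\frac tH>at+1 .
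\]
Choose a finite set $S'\subset S$ over which the sum still exceeds $at+1$, and put
\[
B(z)=\prod_{\gamma\in S'}\tanh\frac{\pi(z-\gamma)}{4t}.
\]
Then $|B|=1$ on the lines $y=\pm t$, and $|B(x)|\leq e^{-at-1}$. By separation, $|B'(\gamma)|\geq\frac\pi{4t}e^{-\pi t/\delta}$ for $\gamma\in S'$.

Let $F\in\mathcal D_\lambda$, and let $\|F\|_\infty$ be its supremum on $\R$. We integrate
\[
\frac{F(z)}{B(z)}\cdot\frac{\pi/2t}{\sinh(\pi(z-x)/2t)}
\]
over the boundary of the strip $|y|<t$. There $|F|\leq e^{at}\|F\|_\infty$, and the modulus of the second factor has total integral $2\pi$. For the residue at $\gamma$, we use $|B(x)|\leq|\tanh v_\gamma|$ with $v_\gamma=\pi(x-\gamma)/4t$. We obtain
\[
|F(x)|\leq e^{-1}\|F\|_\infty+e^{\pi t/\delta}\sum_{\gamma\in S'}\frac{|F(\gamma)|}{\cosh^2v_\gamma}.
\]
The last sum is at most $C(t/\delta)Q(F)^{1/2}$. Taking the supremum over $x$ gives $\|F\|_\infty^2\leq\exp(Ca^4H)\,Q(F)$. We use this on $[-X,X]$ with $X=e^{\lambda^2}$, and we use \eqref{tail} outside. Then
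\[
\|F\|^2\leq\exp(Ca^4H)\,Q(F)+C\lambda^{-1}\|F\|^2,
\]
which proves the lower bound. \qed

\subsection{Proof of Theorem \ref{th:conv}}
The next lemma says that a limit of almost minimizers has no superfluous zero. We will use it again for Theorem \ref{th:main}.

\begin{lem}\label{l:zeros}
Let $\lambda_n\to\infty$. Let $F_n\in\mathcal D_{\lambda_n}$ satisfy $\|F_n\|=1$ and $Q(F_n)\leq A\eps_0(\lambda_n)$, with $A$ fixed. Suppose that $F_n\to F_\infty\not\equiv0$ locally uniformly in a connected open set containing $\R$. Then the zeros of $F_\infty$ in this set are the points $\gamma$, and they are all simple.
\end{lem}

\begin{proof}
By \eqref{upper} we have $Q(F_n)\to0$, so $F_\infty(\gamma)=0$ for all $\gamma$. Suppose that $z_0$ is another zero, or a multiple one. Let $R\geq2|z_0|+2$, let $S_R$ be the set of distinct $\gamma$ in $[-R,R]$, and let $\Pi(z)=\prod_{\gamma\in S_R}(z-\gamma)$. Then $F_\infty/\Pi$ vanishes at $z_0$.

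If $\gamma\in S_R$ has multiplicity $m$, a multiple of $\Xi(x)/(x-\gamma)^m$ is a Schwartz function equal to $1$ at $\gamma$ and to $0$ at all other zeros. Approximate these functions in the Schwartz topology by Fourier transforms of test functions, and correct the result by a matrix close to the identity. This gives functions $L_\gamma$, independent of $n$ and lying in $\mathcal D_{\lambda_n}$ for large $n$, such that
\[
L_\gamma(\gamma')=\delta_{\gamma\gamma'}\quad(\gamma,\gamma'\in S_R),\qquad\sum_{\gamma\in S_R}\sum_{|\gamma'|>R}|L_\gamma(\gamma')|^2\leq1 .
\]
The function $\tilde F_n=F_n-\sum_{\gamma\in S_R}F_n(\gamma)L_\gamma$ vanishes on $S_R$, tends to $F_\infty$, and satisfies $Q(\tilde F_n)\leq4Q(F_n)$.

By Hurwitz's theorem, $\tilde F_n/\Pi$ has a zero $z_n\to z_0$. So $\Phi_n=\tilde F_n/(z-z_n)$ belongs to $\mathcal D_{\lambda_n}$ and still vanishes on $S_R$. For large $n$, it follows that
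\[
\eps_0(\lambda_n)\|\Phi_n\|^2\leq Q(\Phi_n)\leq16AR^{-2}\eps_0(\lambda_n).
\]
We have $\eps_0>0$ by Theorem \ref{th:RH}. Fatou's lemma then gives $\|F_\infty/(x-z_0)\|^2\leq16AR^{-2}$. Letting $R\to\infty$ yields a contradiction.
\end{proof}

If (C2) and (C3) hold, the lemma applies with $F_\infty=\Xi/\|\Xi\|$, so the zeros of $\Xi$ are simple.

Next, suppose that $\gamma_0$ is a multiple zero. Then Proposition \ref{p:trial} applies to $P=(z^2-\gamma_0^2)^{-1}$, with $k=-2$. It gives $\eps_0\leq C\lambda(\log\lambda)^4e^{-4\pi\lambda^2}$, which is incompatible with (C1). \qed

\subsection{Proof of Theorem \ref{th:main}}
Assume $(H_\beta)$. Let $p\geq0$ be the least integer with $\frac72+4p>\beta$, and put
\[
b=\frac\beta2-\frac{11}4+2p,\qquad r_\gamma=\frac{M_p(\gamma)}{\Xi'(\gamma)} .
\]
Since $|\Xi'(\gamma)|=|G(\gamma)||\zeta'(\rho)|$, estimate \eqref{Mp} gives
\[
|r_\gamma|\leq CT^{4p}e^{T/2-W(\gamma)}|\gamma|^{-7/4-2p}|\zeta'(\rho)|^{-1}.
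\]
We sum over dyadic blocks and use \eqref{West}. This yields
\begin{equation}\label{r}
\begin{gathered}
\sum_\gamma|r_\gamma|^2\leq CT^{8p}e^T,\qquad\sum_{|\gamma|\leq T/2}|r_\gamma|^2\leq CT^{8p}e^{2T/3},\\
\sum_{|\gamma|>T/2}\frac{|r_\gamma|^2}{\gamma^2}\leq CT^{2b}e^T .
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Step 1. An interpolation formula.}
Let $F\in\mathcal D_\lambda$, so that $F(z)e^{-a|y|}$ is bounded. Consider the boundaries of the squares $|x|,|y|\leq X$, with $X$ given by (Z3). On their upper halves, \eqref{Mup} shows that $FM_p/\Xi=O(X^{-5/4})$ for fixed $F$ and $\lambda$. The same bound holds on the lower halves, because $M_p/\Xi$ is even. The residue theorem gives
\begin{equation}\label{interp}
F(z)=\frac{\Xi(z)}{M_p(z)}\sum_\gamma\frac{r_\gamma F(\gamma)}{z-\gamma}.
\end{equation}
The series converges absolutely by \eqref{Qsum} and \eqref{r}. From now on we write
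\[
q=e^{T/2}Q(F)^{1/2}.
\]
All constants below are independent of $F$.

\medskip\noindent\textbf{Step 2. The central region.}
Let
\[
\psi(z)=\sum_{|\gamma|>T/2}\frac{r_\gamma F(\gamma)}{z-\gamma}.
\]
This function depends linearly on $F$ and is holomorphic for $|z|<T/2$. By \eqref{r} and the Cauchy--Schwarz inequality,
\begin{equation}\label{psi}
|\psi(z)|\leq CT^bq\qquad(|z|\leq T/4).
\end{equation}
In any strip $|y|\leq Y$, the quotients $\Xi(z)/(z-\gamma)$ are bounded uniformly in $\gamma$. Also $|M_p|\asymp1$ for $|z|\leq\sqrt T$. Applying the second estimate of \eqref{r} to the remaining terms of \eqref{interp}, we find
\begin{equation}\label{centre}
\Big|F(z)-\Xi(z)\frac{\psi(z)}{M_p(z)}\Big|\leq C_Y\,q\,e^{-T/7}\qquad(|z|\leq\sqrt T,\ |y|\leq Y).
\end{equation}

\medskip\noindent\textbf{Step 3. The outer regions.}
On the lines $y=\pm1$, the sum in \eqref{interp} is at most $CT^{4p}q$. Moreover, $\zeta$ is bounded on $\Re s=\frac32$. So \eqref{Mlow} and \eqref{West} give, on these lines,
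\begin{equation}\label{lines}
|F(x+iy)|\leq Cq\,(T+|x|)^{C_0}e^{-\min(|x|,T)/2},
\end{equation}
where $C_0$ depends only on $p$. The function $F$ is bounded in the strip $|y|\leq1$. At points with $|y|\leq\frac12$, the Poisson kernel of this strip is $O(e^{-\pi|x-t|/2})$. Hence \eqref{lines} also holds for $|y|\leq\frac12$.

Let $X=\exp(T/(4C_0+4))$. For large $\lambda$, we deduce that
\begin{equation}\label{middle}
|F(x+iy)|\leq\frac{q\,e^{-\sqrt T/5}}{|x|}\qquad\Big(\tfrac12\sqrt T\leq|x|\leq2X,\ |y|\leq\tfrac12\Big).
\end{equation}
Beyond $X$, estimate \eqref{tail} gives
\begin{equation}\label{far}
\int_{|x|>X}|F|^2\leq Ce^{-T}q^2+C\lambda^{-1}\|F\|^2 .
\end{equation}

\medskip\noindent\textbf{Step 4. The eigenvalues.}
Suppose that $\psi$ vanishes to order $j$ at $0$. This imposes $j$ linear conditions on $F$. By \eqref{psi} and the Schwarz lemma, $|\psi(z)|\leq C_jT^{b-j}q|z|^j$ for $|z|\leq T/4$. Since $x^j\Xi(x)$ is square integrable, \eqref{centre}, \eqref{middle} and \eqref{far} give
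\[
\|F\|^2\leq C_jT^{2b-2j}q^2+C\lambda^{-1}\|F\|^2 .
\]
By the max-min principle,
\[
\eps_j(\lambda)\geq c_jT^{2j-2b}e^{-T}\geq c_j'\lambda^{4j+11-2\beta-8p}e^{-4\pi\lambda^2}.
\]
Recall that $p=0$ when $\beta<\frac72$. Together with \eqref{upper}, this proves the first assertion.

\medskip\noindent\textbf{Step 5. Compactness of almost minimizers.}
Let $\lambda\to\infty$ along a sequence. Let $F\in\mathcal D_\lambda$ satisfy $\|F\|=1$ and $Q(F)\leq A\eps_0(\lambda)$, with $A$ fixed. By \eqref{upper}, $q\leq T^3$ for large $\lambda$. So there is a fixed integer $d\geq0$ such that $|\psi/M_p|\leq T^{d/2}$ for $|z|\leq\sqrt T$.

Let $P_\lambda$ be the Taylor polynomial of order $d$ of $\psi/M_p$ at $0$. By Cauchy's estimates, its coefficients are at most $T^{d/2}$. By the Schwarz lemma,
\[
\Big|\frac{\psi(z)}{M_p(z)}-P_\lambda(z)\Big|\leq(d+2)T^{-1/2}|z|^{d+1}\qquad(|z|\leq\sqrt T).
\]
We combine this with \eqref{centre}, \eqref{middle}, \eqref{far} and the exponential decay of $\Xi$. It follows that $F-P_\lambda\Xi$ tends to $0$ in $L^2(\R)$, locally uniformly in $\C$, and uniformly for $|x|\leq2X$, $|y|\leq\frac12$.

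For $|x|\geq2X$, we split the integral in
\[
F(z)=\int_\R F(t)\frac{\sin a(z-t)}{\pi(z-t)}\,dt
\]
at $|t|=X$. The kernel is bounded by $\lambda^{|y|}/|x-t|$, and its $L^2$ norm is at most $C\sqrt a\,\lambda^{|y|}$. By \eqref{far},
\[
|F(z)|\leq C\lambda^{|y|}\big(X^{-1/2}+\sqrt{a/\lambda}\big).
\]
Thus $F-P_\lambda\Xi\to0$ uniformly on closed substrips of $|y|<\frac12$ as well.

Since $\|P_\lambda\Xi\|\to1$ and $\deg P_\lambda\leq d$, a subsequence of $P_\lambda$ converges to a polynomial $P\neq0$. By Lemma \ref{l:zeros}, applied in $\C$, the polynomial $P$ has no root. So it is constant. Along this subsequence, $F$ converges to a unimodular multiple of $\Xi/\|\Xi\|$, in each of the senses above.

\medskip\noindent\textbf{Step 6. The ground state.}
Since $\Xi(0)\neq0$, no sequence as in Step 5 can consist of functions vanishing at $0$.

If $\eps_1\leq A\eps_0$ along a sequence, the span of the first two eigenfunctions would contain such functions. Hence $\eps_1/\eps_0\to\infty$, and $\eps_0$ is simple for large $\lambda$.

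The form $Q$ is invariant under $F(z)\mapsto F(-z)$, so the ground state is then even or odd. An odd function vanishes at $0$, so the ground state is even for large $\lambda$.

Finally, normalize it by $\|F_\lambda\|=1$ and $F_\lambda(0)>0$. The only possible limit in Step 5 is now $\Xi/\|\Xi\|$, so the whole family converges to it. \qed

\section{Additional remarks and perspectives}
\paragraph{\textbf{The hypothesis on $\zeta'(\rho)$.}}
Theorem \ref{th:main} is conditional and gives no proof of RH. It places the conjunction of (C2) and (C3) between two classical statements. This conjunction follows from RH with a polynomial lower bound for $|\zeta'(\rho)|$, and it implies RH with $\zeta'(\rho)\neq0$. We have not closed the gap between the two. The obstacle is that extremely close zeros act on $Q$ like a multiple zero over a long range of $\lambda$. We also do not treat (C2) for small $\lambda$.

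\paragraph{\textbf{The exponent under RH alone.}}
By Theorem \ref{th:RH}, the limit points of $\log\log(1/\eps_0)/\log\lambda$ lie in $[2,8/3]$. The ratio of the endpoints is Montgomery's constant $4/3$. Any improvement of Lemma \ref{l:sep} would lower the right endpoint.

\paragraph{\textbf{The remaining logarithms.}}
Under $(H_1)$, the ratio $\eps_0/\Delta_4$ lies between $c$ and $C\log^4\lambda$. We did not optimize the exponent $4$, and we do not know whether this ratio is bounded. Formula \eqref{interp} suggests that the answer depends on the distribution of $|\zeta'(\rho)|^{-2}$ in intervals of bounded length, and not only on its mean.

\end{document}
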